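\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Peb}{\mathsf{Peb}}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\RPeb}{\mathsf{RPeb}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Esc}{\mathsf{Esc}}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\spo}{\mathrm{sp}}

\title{\Large\textbf{Multiplicative Inapproximability of Pebble Games in PSPACE}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pebbling number of a DAG is the least number of registers that suffices to evaluate it when values may be recomputed. Computing this number is PSPACE-complete, but PSPACE-hardness of approximation has been known only for additive errors. Demaine and Liu~\cite{DL17} asked whether it extends to constant factors. We show that there is an absolute constant $\varepsilon>0$ such that approximating the pebbling number within a factor $1+\varepsilon$ is PSPACE-hard under quasi-polynomial-time reductions, even on DAGs of indegree $2$. The same holds for the black-white and reversible pebble games.
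\end{abstract}

\section{Introduction}

The \emph{standard pebble game} describes the evaluation of a straight-line program in little memory~\cite{PH70,Set75}. The nodes of a DAG are the values to be computed, the edges are the dependencies among them, and a pebble on a node is a register that holds its value.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textsc{Standard Pebble Game}

\textbf{Input:} A DAG $G$ with a single sink, initially free of pebbles.

\textbf{Rules:} Each move is one of the following.
\begin{enumerate}[nosep]
\item Put a pebble on an empty node whose predecessors all carry pebbles.
\item Take a pebble off any node.
\end{enumerate}

\textbf{Goal:} Finish with a pebble on the sink alone. The pebbling number $\Peb(G)$ is the least $s$ for which this is possible with at most $s$ pebbles on $G$ at any time.
}}
\medskip

Two variants are also widely studied. The \emph{black-white} game~\cite{CS76} allows values to be guessed and verified later, and the \emph{reversible} game~\cite{Ben89} requires that they be uncomputed. We write $\BW(G)$ and $\RPeb(G)$ for their pebbling numbers and give the rules in Section~\ref{sec:defs}.

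Gilbert, Lengauer and Tarjan~\cite{GLT80} proved that computing $\Peb(G)$ is PSPACE-complete. Hertel and Pitassi~\cite{HP10} proved this for $\BW(G)$ with unbounded indegree, and Chan~\cite{Cha13} proved it for $\RPeb(G)$. Chan, Lauria, Nordstr\"om and Vinyals~\cite{CLNV15} showed that $\Peb(G)$ and $\RPeb(G)$ are PSPACE-hard to approximate within any additive constant. Demaine and Liu~\cite{DL17} raised the additive error for $\Peb(G)$ to $|G|^{1/3-\eta}$ for every $\eta>0$. In their graphs the ratio between the two cases is $1+O(1/u)$, where $u$ is the number of variables of the underlying formula, so it still tends to $1$.

Both papers leave multiplicative hardness open. The first asks for it against polynomial time, and the second asks whether constant-factor approximation is PSPACE-hard for the three games. Multiplicative hardness has been obtained for two other measures, one-shot pebbling~\cite{APW12} and cumulative pebbling cost~\cite{BLZ20}, from the Small Set Expansion and Unique Games hypotheses respectively. Those results concern NP-hardness. We prove the following.

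\begin{theorem}\label{thm:main}
There are a constant $\varepsilon>0$ and an algorithm with running time $2^{O(\log^5 n)}$ that maps a quantified Boolean formula $\Phi$ of size $n$ to an integer $s$ and a DAG $G$, with a single sink and maximum indegree $2$, such that:
\begin{itemize}[nosep]
\item if $\Phi$ is true, then $\BW(G)\le\Peb(G)\le s$;
\item if $\Phi$ is false, then $\Peb(G)\ge\BW(G)>(1+\varepsilon)s$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:rev}
There is a reduction with the same parameters such that $\RPeb(G)\le s$ if $\Phi$ is true, and $\RPeb(G)>(1+\varepsilon)s$ if $\Phi$ is false.
\end{theorem}

Thus none of the three pebbling numbers has an approximation scheme, even in quasi-polynomial time with an oracle from the polynomial hierarchy, unless all of PSPACE can be decided with those resources. Nearly optimal upper or lower bounds on them do not even have short certificates, unless PSPACE is contained in nondeterministic quasi-polynomial time. NP-hardness would imply neither conclusion.

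Our answer to the question of~\cite{DL17} has two limits. It gives one constant factor rather than every constant factor, and the reduction is quasi-polynomial rather than polynomial. Also, our graphs have small pebbling numbers relative to their size, so the theorems do not subsume the additive bound of~\cite{DL17}.

Constant-factor PSPACE-hardness has been proved for other problems using probabilistically checkable debates~\cite{CFLS95} and reconfiguration proofs~\cite{HO24,KM23}. Like the latter works, we rely on PCPs of proximity. From~\cite{GLT80} we take the idea of storing a truth value as a choice of pebbled nodes that are expensive to repebble. Our test gadget is a version of the reduction of~\cite{FGLSS96}, and our intermediate game resembles that of Dymond and Tompa~\cite{DT85}. The recursion recalls Savitch's doubling~\cite{Sav70} and the rewinding used in interactive coding~\cite{Sch96}.

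Section~\ref{sec:defs} fixes terminology and states the results we cite. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:rev} proves Theorem~\ref{thm:rev}. Section~\ref{sec:open} lists open problems.

\section{Definitions and Terminology}\label{sec:defs}

We write $|G|$ for the number of nodes of a DAG $G$. If $(u,v)$ is an edge, we say that $v$ \emph{reads} $u$.

The \emph{black-white game} has black pebbles, which follow the standard rules, and white pebbles. A white pebble may be put on any empty node, and may be taken off only when all predecessors of that node carry pebbles of either color. The game must end with a black pebble on the sink and no other pebbles. The \emph{reversible game} is the standard game, except that a pebble may be taken off a node only when all predecessors of that node carry pebbles. Hence $\BW(G)\le\Peb(G)\le\RPeb(G)$. Some authors also let a pebble slide along an edge. This changes $\Peb$ and $\BW$ by at most one and does not affect our results.

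It is PSPACE-complete to decide the truth of a formula
\[
\Phi=\exists a_0\,\forall b_1\,\exists a_1\cdots\forall b_N\,\exists a_N\ \varphi ,
\]
where $\varphi$ is a Boolean formula in the bits $a_i,b_i$~\cite{SM73}. By adding dummy variables we assume that $N=2^d-1$, where $d=O(\log n)$ and $d$ exceeds any constant we need.

We use binary linear codes of linear length and constant relative distance $\Delta>0$ that can be constructed in polynomial time~\cite{Jus72}. We also use PCPs of proximity, in the following standard form.

\begin{theorem}[\cite{BGHSV06,DR06,Din07}]\label{thm:pcpp}
For every $\rho>0$ there are $\kappa_0\in(0,1)$ and a polynomial-time algorithm that maps a Boolean circuit $C(x)$ to a list $\psi(x,\pi)$ of clauses, each on three distinct variables, with the following properties. If $C$ accepts $x$, then some $\pi$ satisfies every clause. If $x$ differs from every accepted input in at least a $\rho$ fraction of the positions, then every $\pi$ falsifies at least a $\kappa_0$ fraction of the clauses.
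\end{theorem}

Finally, color each node of a single-sink DAG red or blue, with the sink red. A \emph{fault} is a red node with no red predecessor. Chan proved that the reversible game is equivalent to the following search game of Raz and McKenzie~\cite{RM99}. We need this only in Section~\ref{sec:rev}.

\begin{theorem}[\cite{Cha13}]\label{thm:chan}
The least depth of a decision tree that queries colors of nodes of $G$ and always outputs a fault differs from $\RPeb(G)$ by at most one.
\end{theorem}

\section{Inapproximability of the Standard Pebble Game}\label{sec:main}

\subsection{Outline of the Reduction}

In the reduction of~\cite{GLT80}, the player cannot reset a variable because this would mean repebbling a pyramid that needs more pebbles than are free. A player with $\varepsilon s$ spare pebbles can repebble that pyramid many quantifiers later. He can therefore choose existential values after seeing later universal ones. Encoding $\varphi$ with a PCP does not repair this. We use three further ideas.

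First, the subgraph that protects a value is the construction itself, entered at an earlier time on its own clock. When $\Phi$ is false, this subgraph becomes more expensive along with everything else, so spare pebbles do not help. Since the graph must be acyclic, the part entered cannot use the value it protects, and the work invested in that value is lost.

Second, we assemble a play of the formula game by doubling. Partial plays are stored in encoded form in gadgets called \emph{labels}, whose size is proportional to the work invested in them. The player can spoil any label, but only at an extra cost proportional to its size, and the construction then tries again. If $\Phi$ is false, no complete play is ever assembled. We show that a constant fraction of all the work must then be spoiled.

Third, the number of tries is not known in advance, so labels must be testable at times that are not fixed in advance. We let tests accumulate and enforce them together at a deadline. After the deadline they are forgotten, which keeps the graph quasi-polynomial in size.

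\subsection{Boards}

We first design a graph of large indegree, on which both bounds are easier to state.

\begin{definition}[Board]
A \emph{board} is a DAG $\Gamma$ whose nodes are divided into \emph{gates} and \emph{wires}. Its only sink is a gate $g_0$. A wire reads at most one gate, called its \emph{guard}. A \emph{conflict} of a gate $g$ is a pair $(x,y)$ of wires such that $g$ reads $y$, $y$ reads $x$, and $x$ has a guard.
\end{definition}

Informally, wires can be stored for one pebble each. Gates cannot be stored, and each level of recursion through a gate costs one pebble.

\begin{definition}[Cost]
For a node $v$ and a set $S$ of wires, $\cost(v\mid S)$ is the least bound derivable from the two rules below. Here $X$ is any set of wires, and an empty maximum is $0$.
\begin{align*}
\cost(v\mid S)&\le 1+\max\{\cost(u\mid S): v\text{ reads }u,\ u\notin S\}, \tag{Read}\\
\cost(v\mid S)&\le |X|+\max\Bigl\{\cost(v\mid S\cup X),\ \max_{x\in X}\cost(x\mid S)\Bigr\}. \tag{Buy}
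\end{align*}
\end{definition}

\begin{definition}[Cover Game]
Pebbler and Challenger play on $\Gamma$. A position consists of a gate $g$ and a set $S$ of wires, and the first position is $(g_0,\emptyset)$. In each round Pebbler does one of two things.
\begin{itemize}
\item He \emph{concedes} a conflict $(x,y)$ of $g$. The play continues at the guard of $x$, with the same $S$.
\item He \emph{covers}: he enlarges $S$, if necessary, so that it contains a wire of every conflict of $g$. Challenger then moves to a gate read by $g$. If there is none, the game ends.
\end{itemize}
The \emph{score} is the number of cover moves plus the final size of $S$. The largest score that Challenger can force is $\val(\Gamma)$. No gate is visited twice, so $\val(\Gamma)\le|\Gamma|$.
\end{definition}

A board is turned into a DAG $G(\Gamma,M,h)$ of indegree $2$ as follows. Take $M$ copies of each gate and $h$ copies of each wire. Whenever $v$ reads $u$ in $\Gamma$, let each copy of $v$ read every copy of $u$. Add a sink that reads all copies of $g_0$. Finally, replace each node $v$ that has inputs $u_1,\dots,u_r$ by a path $v^1\to\dots\to v^r=v$ in which $v^i$ reads $u_i$. We call this path the \emph{chain} of $v$. The chain of a source is the source itself.

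\begin{lemma}\label{lem:compile}
For $G=G(\Gamma,7|\Gamma|^3,1)$ we have
$\val(\Gamma)\le\BW(G)\le\Peb(G)\le\cost(g_0\mid\emptyset)+3$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Suppose that $\cost(v\mid S)\le q$ is derivable and that the wires of $S$ carry pebbles. We show by induction on the derivation that any copy of $v$ can be pebbled with $q+2$ further pebbles, all but one of which are then removed. In recursive calls we skip moves on nodes whose pebbles are being held.

For (Read), advance one pebble along the chain, pebbling each input outside $S$ recursively when it is needed. This uses $1+(q-1)+2$ pebbles during a recursive call and $3$ during an advance. For (Buy), pebble the wires of $X$ one at a time, pebble the copy of $v$, and remove the pebbles on $X\setminus S$. The chain of the sink adds one more pebble.

\emph{Lower bound.} Fix a black-white pebbling that uses $s$ pebbles. We may assume $s\le|\Gamma|$. We give Pebbler a strategy with score at most $s$.

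A chain is \emph{occupied} at a given time if one of its nodes carries a pebble. A \emph{span} of $v$ is a maximal time interval during which its chain is occupied. Every pebble, black or white, has a moment in its life when all predecessors of its node are pebbled. Following a chain backwards therefore gives:
\begin{itemize}
\item[$(*)$] If $v$ is pebbled at some time in a span of $v$, then every input of $v$ is pebbled at some time in that span.
\end{itemize}

At position $(g,S)$, after $k$ cover moves, Pebbler maintains a time interval $J$ with two properties. Throughout $J$, the chains of all wires in $S$ are occupied, and so are the chains of $k$ copies of previously visited gates. Moreover, every copy of $g$ is pebbled at some time in $J$. Initially $J$ is the whole pebbling. The first property bounds the score by $s$.

For each copy of $g$, choose a span containing a time in $J$ at which this copy is pebbled. No time lies in more than $s$ of these spans. So at least $7|\Gamma|^3-2s\ge5|\Gamma|^3$ of them avoid the endpoints of $J$ and lie inside $J$. Intervals with overlap at most $s$ can be split into $s$ families of pairwise disjoint intervals. Hence we can keep $5|\Gamma|^2$ pairwise disjoint spans inside $J$. Say that a conflict $(x,y)$ of $g$ \emph{leaks} in one of these spans if neither the chain of $x$ nor the chain of $y$ is occupied throughout it.

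Suppose that no conflict leaks in some kept span $J'$. Then Pebbler covers, adding to $S$ all wires whose chains are occupied throughout $J'$. By $(*)$, the interval $J'$ has the required properties for every move of Challenger.

Otherwise some conflict $(x,y)$ leaks in five kept spans $J_1<\dots<J_5$. The chain of $x$ is empty at some times $t_1\in J_1$ and $t_5\in J_5$, and the chain of $y$ is empty at some times $t_2\in J_2$ and $t_4\in J_4$. By $(*)$, $y$ is pebbled at some time in $J_3$. The corresponding span of $y$ lies between $t_2$ and $t_4$, and it contains a time at which $x$ is pebbled. The corresponding span of $x$ lies between $t_1$ and $t_5$, and every copy of the guard of $x$ is pebbled at some time in it. So Pebbler concedes $(x,y)$ and keeps $J$.
\end{proof}

\subsection{Labels and Tests}

A \emph{play with $i$ rounds} is a string $a_0b_1a_1\cdots b_ia_i$, where $0\le i\le N$. A \emph{segment} is a pair $(\alpha,\beta)$ of plays such that $\alpha$ is a prefix of $\beta$, and $\beta$ satisfies $\varphi$ if it has $N$ rounds. Its \emph{length} is the number of rounds of $\beta$ beyond $\alpha$. We use four relations between a new segment $C$ and up to two earlier segments $A,B$, called its \emph{references}.
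\begin{itemize}
\item \textsc{Start}: $C=(\alpha,\alpha)$ for some play $\alpha$.
\item \textsc{Copy}: $C=A$.
\item $\textsc{Join}_b$, for $b\in\{0,1\}$: $A=(\alpha,\beta)$, $B=(\beta ba,\gamma)$ for some bit $a$, and $C=(\alpha,\gamma)$.
\end{itemize}

Write segments as strings of a fixed length $O(N)$ and encode them with the code from Section~\ref{sec:defs}. For each relation, a polynomial-size circuit checks that one, two or three given words encode segments in that relation. Apply Theorem~\ref{thm:pcpp} to these four circuits with $\rho=\Delta/6$.

Let $\Xi$ consist of one variable for each position of the code, together with the proof variables $\pi$ of all four clause lists. By repeating the lists, we assume that each has exactly $m$ clauses, where $|\Xi|\le m\le n^{O(1)}$. For $\xi\in\Xi$, let $o_\xi$ be its total number of occurrences in the four lists, counting a code position in all the words. Put
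\[
\omega_\xi=16\max(1,o_\xi),\qquad Q=4\sum_{\xi\in\Xi}\omega_\xi+6m,\qquad \kappa=\kappa_0/838 .
\]
Since $\sum_\xi o_\xi\le12m$, we have $Q\le838m$, and so $\kappa_0m\ge\kappa Q$.

A \emph{bundle} is a set of wires. One bundle reads another if each of its wires reads each wire of the other.

\medskip
\textbf{Label Gadget:} A \emph{label of scale $\sigma$} has six bundles for each $\xi\in\Xi$. The bundles $U$ and $Z$ have $2\omega_\xi\sigma$ wires each. The four \emph{rails} $R^0_\rin,R^0_\rout,R^1_\rin,R^1_\rout$ have $\omega_\xi\sigma$ wires each. The edges are
\[
R^1_\rin,\,R^1_\rout\ \longleftarrow\ U\ \longrightarrow\ Z\ \longrightarrow\ R^0_\rin,\,R^0_\rout .
\]
The \emph{standard set} for the value $\xi=0$ is $U\cup R^0_\rin\cup R^0_\rout$, and for $\xi=1$ it is $Z\cup R^1_\rin\cup R^1_\rout$. Each has $4\omega_\xi\sigma$ wires and contains an endpoint of every edge above.

Once the variables of a label have been given values, a rail is \emph{wrong} if its superscript differs from the value of its variable. The \emph{content} of the label is the string whose codeword is nearest to the values of the code positions, with ties broken in a fixed way.

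\begin{lemma}\label{lem:label}
Suppose that $S$ contains an endpoint of every edge within a label of scale $\sigma$. Then the variables can be given values so that $S$ contains $\sigma(Q-6m)$ wires of the label, none of which lies in a wrong rail. We call these wires the \emph{core}.
\end{lemma}

\begin{proof}
If one bundle reads another, then $S$ contains one of the two entirely. Consider a variable $\xi$. If $U\subseteq S$, give it the value $0$, and take $U$ together with either $Z$ or the two $0$-rails. Otherwise $S$ contains $Z$ and both $1$-rails. Take these and give $\xi$ the value $1$. In both cases we take $4\omega_\xi\sigma$ wires.
\end{proof}

\textbf{Test Gadget:} A \emph{test of scale $\sigma$} checks one of the four relations between a new label of scale $\sigma$ and its references, which are labels of scale $\sigma/4$. The proof variables of its clause list are those of the new label. For each of the $m$ clauses and each of the seven assignments that satisfy it, the test has a bundle of $\sigma$ wires. This bundle reads the three rails that express the assignment, using in-rails for the new label and out-rails for the references. Test wires have no guards.

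If the values of the labels satisfy all the clauses, the \emph{standard set} of the test omits, for each clause, the bundle that agrees with the values. It contains the other $6m\sigma$ wires. The standard sets of a new label and its test thus have $\sigma Q$ wires in total.

\begin{lemma}\label{lem:test}
Give values to the labels of a test of scale $\sigma$. Suppose that $S$ contains an endpoint of every edge entering a test wire. Count the wires of $S$ that lie in the test, in a wrong in-rail of the new label, or in a wrong out-rail of a reference. There are at least $6m\sigma$ of them. If the contents of the labels are not segments in the relation tested, there are at least $6m\sigma+\kappa\sigma Q$.
\end{lemma}

\begin{proof}
Let the values falsify $p$ clauses. At most $(m-p)\sigma$ test wires read no wrong rail. Any other test wire outside $S$ reads a wrong rail that is contained in $S$. A rail of $\xi$ is read by at most $4o_\xi\sigma\le\omega_\xi\sigma/4$ test wires, which is at most the size of the rail. So the count is at least $7m\sigma-(m-p)\sigma=6m\sigma+p\sigma$.

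Suppose the concatenation of the at most three words is at relative distance less than $\Delta/6$ from an accepted input. Then each word is at relative distance less than $\Delta/2$ from the corresponding codeword, so the contents are in the relation. Hence, if they are not in the relation, Theorem~\ref{thm:pcpp} gives $p\ge\kappa_0m\ge\kappa Q$.
\end{proof}

\subsection{Full Construction}\label{sec:construction}

Let $L$ be the least power of $4$ with $L\ge1000d$, and set
\[
\sigma_j=L^j,\qquad T_j=\sigma_jQ\quad(0\le j\le d),\qquad H=2T_d .
\]

The gates of our board are the states of a program with a \emph{clock} that starts at $0$. Each gate is one tick of the program, and it reads the gate of the next tick, whose clock is larger by one. There are two exceptions, described below: the clock jumps after a purchase gate, and the program branches at a verdict. All bookkeeping takes no time. The first gate is $g_0$, so running the program corresponds to moving against the edges of the board.

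\medskip
\textbf{Actions and Contexts:} The program performs \emph{actions}, which are \emph{steps} and \emph{epochs}. Each action has a \emph{deadline}, fixed when it begins. An epoch has a \emph{level} $j\in\{1,\dots,d\}$, and it performs a sequence of steps and epochs of level $j-1$. The whole program is one epoch of level $d$, followed by a wait that ends in a last gate with clock $H$.

Each epoch in progress keeps a \emph{log} of its finished actions. The entry for an action records its end time and whether it was \emph{aborted}. If it made a label and was not aborted, the entry also records the scale and delay of that label and the verdict on it. Nothing else survives the end of an action. In particular, the log of an epoch is erased when that epoch ends. An additional outermost log records the epoch of level $d$.

A \emph{context} is the list of all current logs, outermost first, at a moment when the program is about to choose what to do next. A context $c$ determines the clock and what is done next. If this is an action, we call it action $c$ and write $e(c)$ for its deadline. A gate is specified by a context, a clock value, and a flag saying whether the action is being aborted.

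For $t\le e(c)$, the \emph{escape gate} $\Esc(c,t)$ is the gate with clock $t$ from which the program waits until $e(c)$, logs action $c$ as aborted, and carries on. It remembers nothing that happened after context $c$. The \emph{deadline gate} of an epoch $c$ is $\Esc(c,e(c))$, the first gate after that abort has been logged. An action is aborted only by entering one of its escape gates, and these will serve as the guards.

\medskip
\textbf{Making a Label:} Action $c$ can make one label, with some scale $\sigma$ and some \emph{delay} $D\ge3\sigma Q$. The board has one label gadget for each name $(c,\sigma,D)$ that occurs. With $e=e(c)$, the program proceeds as follows.
\begin{enumerate}
\item The \emph{purchase gate} has clock $e-2D-2\sigma Q$. The next gate has a clock that is larger by $\sigma Q+1$. The program then ticks until $e$.
\item The gate with clock $e-D-2$ is the \emph{first check}. It reads all bundles $Z$ of the label.
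\item The gate with clock $e-2$ is the \emph{second check}. It reads all rails of the label.
\end{enumerate}
The label comes with a test. The test is named by the latest context before the purchase gate, and it \emph{belongs to} the innermost epoch then in progress. The wires of the label have the following guards.
\begin{center}
\begin{tabular}{ll}
Wires & Guard\\\hline
bundles $U$ & $\Esc(c,e-2D)$\\
bundles $Z$ & $\Esc(c,e-D)$\\
in-rails & the deadline gate of the epoch to which the label's test belongs\\
out-rails & the deadline gate of the epoch in whose log action $c$ is recorded
\end{tabular}
\end{center}
The last two guards coincide when $c$ is a step. When $c$ is an epoch, the test belongs to $c$ itself. The out-rails of a label made by the epoch of level $d$ have no guard. In every case the guards depend only on the name of the label.

When an action that made a label ends without being aborted, its last gate reads three next gates, one for each \emph{verdict}: reject, accept with bit $0$, and accept with bit $1$.

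\medskip
\textbf{Steps:} A step of scale $\sigma$ lasts until its deadline, $8\sigma Q$ time after it begins. It does nothing but make a label of scale $\sigma$ with delay $3\sigma Q$.

\medskip
\textbf{Epochs:} An epoch of level $j$ has its deadline $e$ at time $T_j$ after it begins. Its log determines a \emph{hand}, a list of at most two labels that is initially empty. A step removes its references from the hand, even if it is aborted. A label accepted at the end of one of the epoch's actions is appended to the hand. Each label has a \emph{rank}. The epoch chooses its next action, and the scale $\sigma$ of that action, by the first rule that applies.
\begin{enumerate}[(a)]
\item If the last label in the hand has a scale other than $\sigma_{j-1}$, the action is a \textsc{Copy} step on that label. Here $\sigma$ is four times its scale, and the rank is unchanged.
\item If the hand holds two labels $A,B$, the action is a $\textsc{Join}_b$ step on them, where $b$ is the bit with which $A$ was accepted. Here $\sigma=4\sigma_{j-1}$, and the new label has rank $j$.
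\item Otherwise the action is a \emph{fetch}, with $\sigma=\sigma_{j-1}$. For $j=1$ this is a \textsc{Start} step, whose label has rank $0$. For $j>1$ it is an epoch of level $j-1$, called a \emph{child}.
\end{enumerate}
Let $t$ be the clock, let $W_0$ be the sum of the scales of all steps in the log, and define the \emph{reserve} $r=e-t-6W_0Q$. If $r\ge50\sigma Q$, the epoch performs the action, logs it, and chooses again. Otherwise it \emph{closes}, as follows.
\begin{enumerate}
\item If the hand holds a label of rank $j$, put $W=W_0+\sigma$ and $D=3WQ$. The epoch waits, and then makes its own label, called its \emph{output}. This is a \textsc{Copy} of the label in the hand, with rank $j$, scale $\sigma$ and delay $D$. If the hand holds no label of rank $j$, put $W=W_0$ and $D=3WQ$, and make no output.
\item The epoch waits and ends at time $e+D$. If $W>0$, its last gate, with clock $e+D-1$, is the \emph{closing check}. It reads all wires of the tests of the logged steps that were not aborted, and all wires of the test of the output, if there is one.
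\end{enumerate}

The name of the output involves only $\sigma$, $D$, and the context in which the epoch began. This is what allows the log to be erased. The board $\Gamma$ consists of $g_0$ and all its ancestors under these rules.

\subsection{Proofs of the Construction}

We first check that the program is well defined.

\begin{lemma}\label{lem:timing}
In an epoch of level $j$, every logged action ends before the deadline of the epoch, and there is time to make the output. The scale of the output is a power of $4$ between $16\sigma_{j-1}$ and $\sigma_j$. The epoch lasts between $T_j$ and $2T_j$ time and logs at most $L^2$ actions.
\end{lemma}

\begin{proof}
We use induction on $j$. The labels fetched have rank $j-1$, and their scales are powers of $4$ no larger than $\sigma_{j-1}$. So rule (a) raises them to scale exactly $\sigma_{j-1}$. Labels of rank $j$ have scale at least $4\sigma_{j-1}$. Hence the hand holds at most two labels of rank $j-1$ or a single label of rank $j$, and all references have a quarter of the scale of their step.

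An action of scale $\sigma$ lasts at most $8\sigma Q$ and adds at most $\sigma$ to $W_0$. It therefore lowers the reserve by at most $14\sigma Q$, and leaves $r\ge36\sigma Q$. In particular, the reserve is always positive.

Suppose there is an output, of scale $\sigma$. Its reference was made by the last logged action, which had scale $\sigma/4$. So $\sigma\ge16\sigma_{j-1}$ and $r\ge9\sigma Q$ when the epoch closes. Making the output takes $2\sigma Q+2D=6W_0Q+8\sigma Q\le e-t$ time, as required. This also gives $\sigma\le\sigma_j$.

With or without an output we have $2D\le T_j$. The epoch lasts $T_j+D$, or $T_j$ if it is aborted. Finally, each child lasts at least $T_{j-1}$ and each step has scale at least $\sigma_{j-1}/L$. So every logged action lasts at least $T_j/L^2$.
\end{proof}

\begin{lemma}\label{lem:board}
$\Gamma$ is a board, and it can be constructed in time $2^{O(\log^5n)}$.
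\end{lemma}

\begin{proof}
Give each context a \emph{key}, a word over $\{0,1,2\}$, as follows. Write the logs in order, separated by $0$'s, using $1$ for an action that was not aborted and $2$ for one that was. A gate has the key of its context, with a $2$ appended if it is waiting to abort its action. Order the gates lexicographically by key, with a word preceding its extensions, and break ties by the clock. Every tick of the program moves to a later gate.

Consider a label made by an action whose context has key $k$. A gate that depends on this label through wires alone is either a check during that action or the closing check of an epoch that logged the action as not aborted. Its key is therefore $k$, or begins with $k0$ or $k1$. The key of a guard of the label begins with $k2$, or with $k'2$ for some $k'$ such that $k$ begins with $k'0$. So all these guards are later than all those gates. The edges among wires form no cycle, and hence $\Gamma$ is acyclic.

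A context has $O(dL^2)$ entries of $O(\log H)$ bits each, and $\log H=O(\log n\log\log n)$. So each gate and each wire has a description of $O(\log^5n)$ bits. The nodes that it reads can be listed from this description, and we construct $\Gamma$ by a search from $g_0$.
\end{proof}

A \emph{run} is a sequence of gates that starts at $g_0$, in which each gate is followed either by a gate that it reads or by an escape gate of an action in progress. The gates of a run increase in the order just defined, and so do the keys of its contexts. In particular, no label or test is made twice in a run.

\begin{lemma}\label{lem:true}
If $\Phi$ is true, then $\cost(g_0\mid\emptyset)\le H+1$.
\end{lemma}

\begin{proof}
Fix a winning strategy for the existential player. We first assign contents to the labels made along a run, by giving every epoch and every fetch a \emph{base play}.
\begin{itemize}
\item The epoch of level $d$ has the winning first move $a_0$ as its base play.
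\item Consider a fetch in an epoch with base play $\alpha$. If the hand is empty, the fetch has base play $\alpha$. If the hand holds a label with content $(\alpha,\beta)$ that was accepted with bit $b$, the fetch has base play $\beta ba$, where $a$ is the winning reply.
\item A \textsc{Start} step with base play $\alpha$ has content $(\alpha,\alpha)$. Every other content is dictated by the relation being tested.
\end{itemize}
By induction along the run, the base play $\alpha$ of an epoch of level $j$ has at most $N-(2^j-1)$ rounds. Its labels of rank $j$ have contents $(\alpha,\beta)$ of length $2^j-1$, and all plays follow the winning strategy. So all contents are segments and all the relations hold.

Give each label the codeword of its content, together with proof values that satisfy its test. When the run passes from a purchase gate to the gate it reads, we \emph{buy} the standard sets of the label and its test. These form a set $X$ of $\sigma Q$ wires.

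We claim that if a run ends at a gate $g$ with clock $t$, and $S$ is the set of wires bought along it, then
\[
\cost(g\mid S)\le H-t+1 .
\]
We use induction from later gates to earlier ones. Every guard mentioned below is an escape gate of an action in progress, so it extends the run and the induction hypothesis applies to it. If $g$ is neither a check nor a purchase gate, the claim follows from (Read).

If $g$ is a check, it remains to show that every wire $y\notin S$ read by $g$ has $\cost(y\mid S)\le H-t$. All wires read by such a $y$ are in $S$, by the definition of the standard sets. At a closing check $y$ has no guard, so its cost is $1$. At a first or second check, its guard, if any, has clock at least $t+2$, by the table of guards and Lemma~\ref{lem:timing}. So its cost is at most $1+(H-(t+2)+1)=H-t$.

If $g$ is a purchase gate, we apply (Buy) with $X$. The next gate has clock $t+\sigma Q+1$, so (Read) gives $\cost(g\mid S\cup X)\le H-t-\sigma Q+1$. Now start at any $x\in X$ and follow edges backwards through wires outside $S$. Such a path has at most four wires. In a reference it can visit only an out-rail, because the wires read by a rail outside $S$ are in $S$. So the only guards it can meet are those of the new label and the deadline gate of the current epoch. All of these have clock at least $t+2\sigma Q$. Therefore
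\[
\cost(x\mid S)\le4+(H-t-2\sigma Q+1)\le H-t-\sigma Q+1 .
\]
Adding $|X|=\sigma Q$ proves the claim. The lemma is the case $g=g_0$.
\end{proof}

\begin{lemma}\label{lem:false}
Let $\delta=\kappa/106$. If $\Phi$ is false, then $\val(\Gamma)\ge(1+\delta/4)H$.
\end{lemma}

\begin{proof}
Fix a winning strategy $f$ for the universal player. It assigns a bit to every play with fewer than $N$ rounds, and every complete play that follows $f$ falsifies $\varphi$.

\emph{Challenger's strategy.} Only checks have conflicts. The conflicts of the first and second checks of a label are together all the edges within that label. Conceding one of them aborts the action and sets the clock back by at least $D-2$. The conflicts of a closing check are the edges entering its test wires. Conceding one of them leads to the deadline gate of that epoch, so it aborts the epoch and sets the clock back by $D-1$. Thus the gates visited in the cover game form a run, and Challenger's only choices are the verdicts.

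When Pebbler has covered both checks of a label, Challenger applies Lemma~\ref{lem:label} to the current $S$. This fixes the values, core and content of the label for the rest of the game. She accepts the label if and only if its content and those of its references are segments in the relation tested. If its content is $(\alpha,\beta)$, she accepts with bit $f(\beta)$, or with bit $0$ if $\beta$ is complete.

By induction, an accepted label of rank $j$ has a content $(\alpha,\beta)$ of length $2^j-1$ in which every universal bit beyond $\alpha$ follows $f$. For $j=d$, the play $\beta$ would be complete, would follow $f$, and would satisfy $\varphi$. So no label of rank $d$ is ever accepted.

\emph{Surplus.} We \emph{credit} the core of a label when its second check is covered. When a closing check is covered, we credit to each of its tests the wires counted in Lemma~\ref{lem:test}. All credited wires are in $S$. None is credited twice, because cores avoid wrong rails and each label is used as a reference at most once.

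The \emph{surplus} of a part of the game is its number of cover moves, plus the number of wires credited, minus the net advance of the clock. A cover move at a purchase gate of scale $\sigma$ contributes $-\sigma Q$. Any other move from a gate to a gate it reads contributes $0$, apart from credits. A concession contributes the amount by which it sets the clock back. The final score is at least $H$ plus the surplus of the epoch of level $d$.

Say that an epoch \emph{delivers} its output if the epoch is not aborted and the output is accepted. Consider an epoch of level $j$ that lasts time $\tau$. Let $\sigma^*$ be the scale of the label it delivers, or $0$ if there is none. We prove by induction on $j$ that its surplus is at least
\begin{equation}\label{eq:surplus}
\delta\Bigl[\Bigl(1-\frac{j}{2d}\Bigr)\tau-106\,\sigma^*Q\Bigr].
\end{equation}
For $j=d$ we have $\sigma^*=0$ and $\tau\ge T_d=H/2$, so this will prove the lemma.

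In what follows we count the output, if there is one, among the steps of the epoch, and we regard it as aborted if the epoch is. The scales of all the steps then sum to $W$. Call a step \emph{spoiled} if it is aborted or its label is rejected, and let $W_\spo$ be the total scale of the spoiled steps. Let $\tau_\ch$ be the total duration of the children, and let $W_\ch$ be the total scale of the labels they deliver.

\emph{Spoiled steps are paid for.} We show that the surplus of the epoch, excluding that of its children, is at least
\begin{equation}\label{eq:own}
\kappa QW_\spo=106\,\delta QW_\spo .
\end{equation}
A step of scale $\sigma$ loses $\sigma Q$ at its purchase gate. Suppose first that Pebbler makes no concession while the epoch is closing. An aborted step regains at least $3\sigma Q-2$ by its concession, for a net surplus of at least $\sigma Q$. Every other step is credited with its core and its test. By Lemmas~\ref{lem:label} and~\ref{lem:test}, these give at least $\sigma Q$, and at least $(1+\kappa)\sigma Q$ if its label is rejected. This proves~\eqref{eq:own}. If Pebbler does concede while the epoch is closing, that concession gives at least $3WQ-2$, and all purchase gates together lose at most $WQ$. What remains is at least $WQ\ge\kappa QW_\spo$.

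\emph{Most undelivered work is spoiled.} The accepted labels made by the children and by the steps have total scale $W_\ch+W-W_\spo$. Each of them is used as a reference, or is delivered by the epoch, or is left unused in the hand. The references of a step have at most half its scale in total. The labels left in the hand have rank $j-1$ and total scale at most $2\sigma_{j-1}$. Hence $W_\ch+W-W_\spo\le W/2+\sigma^*+2\sigma_{j-1}$, that is,
\begin{equation}\label{eq:flow}
W_\spo\ \ge\ W_\ch+W/2-\sigma^*-2\sigma_{j-1}.
\end{equation}

\emph{The steps account for the time.} The epoch starts to close $\tau_\ch+8W_0Q$ time after it begins. Let $\sigma$ be the scale of the action it then declines to perform. Less than $6W_0Q+50\sigma Q$ time remains before the deadline, and the epoch continues for at most $3(W_0+\sigma)Q$ time after the deadline. So $\tau\le\tau_\ch+17W_0Q+53\sigma Q$. If there is an output, then $W=W_0+\sigma$. If there is none, then $W=W_0$ and $\sigma\le4\sigma_{j-1}$. In both cases
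\begin{equation}\label{eq:time}
53\,WQ\ \ge\ \tau-\tau_\ch-212\,T_{j-1}.
\end{equation}

Now add the bounds~\eqref{eq:surplus} for the children, of which there are none if $j=1$, to the bound~\eqref{eq:own}. Applying~\eqref{eq:flow} and then~\eqref{eq:time}, we find that the surplus of the epoch, divided by $\delta$, is at least
\begin{align*}
\Bigl(1-\frac{j-1}{2d}\Bigr)\tau_\ch+106\,Q\,(W_\spo-W_\ch)
&\ge\Bigl(1-\frac{j-1}{2d}\Bigr)\tau_\ch+53\,WQ-106\,\sigma^*Q-212\,T_{j-1}\\
&\ge\Bigl(1-\frac{j-1}{2d}\Bigr)\tau-106\,\sigma^*Q-424\,T_{j-1}.
\end{align*}
Since $L\ge1000d$, we have $424\,T_{j-1}\le T_j/(2d)\le\tau/(2d)$. This gives~\eqref{eq:surplus}.
\end{proof}

\subsection{Proof of Inapproximability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct the board $\Gamma$ of Section~\ref{sec:construction}, and output $G=G(\Gamma,7|\Gamma|^3,1)$ and $s=H+4$. The graph $G$ has a single sink, indegree at most $2$, and size polynomial in $|\Gamma|$. By Lemma~\ref{lem:board}, the running time is $2^{O(\log^5n)}$.

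If $\Phi$ is true, Lemmas~\ref{lem:compile} and~\ref{lem:true} give $\Peb(G)\le s$. If $\Phi$ is false, Lemmas~\ref{lem:compile} and~\ref{lem:false} give $\BW(G)\ge(1+\delta/4)H$. Since $H$ is large, this exceeds $(1+\delta/5)s+1$. So we may take $\varepsilon=\delta/5$, which depends only on the constants of the code and of Theorem~\ref{thm:pcpp}.
\end{proof}

\section{Inapproximability of the Reversible Pebble Game}\label{sec:rev}

We use the same board. In the reversible game a chain costs about the logarithm of its length instead of one pebble, so we scale the wires to match.

\begin{lemma}\label{lem:rev}
Let $\ell=\lceil\log_2|\Gamma|\rceil$, let $h\ge4\ell+4$, and let $G=G(\Gamma,2^h,h)$. Then
\[
(h-2)\bigl(\val(\Gamma)-1\bigr)-1\ \le\ \RPeb(G)\ \le\ (h+\ell+1)\bigl(\cost(g_0\mid\emptyset)+1\bigr)+1 .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:chan}, it suffices to bound the number of queries needed to find a fault.

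\emph{Upper bound.} A chain has at most $2^{h+\ell}$ nodes. If its last node $v$ is red, binary search finds a red node $v^i$ such that $i=1$ or $v^{i-1}$ is blue. We then query the input $u_i$. Either $v^i$ is a fault or $u_i$ is red. So $h+\ell+1$ queries yield a fault or a red input of $v$.

Suppose that a copy of $v$ is red and that all copies of the wires in $S$ are blue. By induction on the derivation, $(h+\ell+1)\cost(v\mid S)$ queries find a fault. For (Read), we search the chain as above. For (Buy), we query all $h|X|$ copies of the wires in $X$, and continue from a red one if there is one. The chain of the sink requires one more search.

\emph{Lower bound.} Consider a decision tree that finds a fault. We may assume that its depth is less than $2^{h-1}$, since $2^{h-1}\ge h|\Gamma|$. We describe an adversary who simulates the cover game against Challenger's optimal strategy. Call a copy \emph{untouched} if no node of its chain has been queried.

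The adversary maintains a path from an untouched copy $v$ of the current gate $g$ to the sink. All her answers so far agree with the coloring in which exactly this path is red. The only fault of this coloring is $v$. Initially $v$ is any copy of $g_0$. Let $S$ be the set of wires that have no untouched copy.

If some conflict $(x,y)$ of $g$ is disjoint from $S$, she has Pebbler concede it. She extends the path backwards through untouched copies of $y$, of $x$, and of the guard of $x$.

Otherwise she has Pebbler cover with $S$. If the game does not end, Challenger moves to some gate $g'$. The untouched copies of $g'$ are the \emph{candidates}, and there are more than $2^{h-1}$ of them. Each candidate determines an extension of the path through the chain of $v$. The adversary answers queries as follows.
\begin{itemize}
\item For a query on the chain of $v$, she gives the answer that agrees with at least half of the candidates, and discards the others.
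\item For a query on the chain of a candidate, she answers blue and discards that candidate.
\item Any other query has the same answer for all candidates, and she gives that answer.
\end{itemize}
She continues until $h-2$ queries have been made outside the chains of wires. Throughout this phase at least two candidates remain. They give different faults, so the tree cannot stop. She then extends the path to a remaining candidate.

Suppose the game ends after $k$ cover moves with the set $S$. The tree has then made at least $(h-2)(k-1)$ queries outside the chains of wires and at least $h|S|$ inside them. Since $k+|S|\ge\val(\Gamma)$, its depth is at least $(h-2)(\val(\Gamma)-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Apply Lemma~\ref{lem:rev} to the board of Section~\ref{sec:construction}, with $h=K\ell$ for a large constant $K$. The size of $G$ is polynomial in $|\Gamma|$. Let $s=(h+\ell+1)(H+2)+1$. If $\Phi$ is true, Lemma~\ref{lem:true} gives $\RPeb(G)\le s$. If $\Phi$ is false, Lemma~\ref{lem:false} gives
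\[
\RPeb(G)\ge(h-2)\bigl((1+\delta/4)H-1\bigr)-1 .
\]
This exceeds $(1+\delta/5)s$ when $K$ and $H$ are large enough.
\end{proof}

\section{Open Problems}\label{sec:open}

The first question is whether the reduction can run in polynomial time. When an epoch closes, it may discard the labels in its hand, and with them about a $1/L$ fraction of its work. These losses add up over the $d$ levels, so we need $L=\Omega(d)$. The logs are then too long to fit in $O(\log n)$ bits. We do not know whether this is an artifact of our proof, or whether constant-factor approximation is easier than PSPACE under polynomial-time reductions.

The second question is how large the factor can be. Our $\varepsilon$ is small, and a better PCP would not make it large, since buying every wire of a label and its test costs at most twice as much as buying the standard sets. Is approximation within every constant factor PSPACE-hard? Or is there a constant $C$ such that every DAG has a pebbling with $C\cdot\Peb(G)$ pebbles that has a short, efficiently checkable description? Theorem~\ref{thm:main} shows that such a $C$ must exceed $1+\varepsilon$, unless PSPACE is contained in nondeterministic quasi-polynomial time.

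\end{document}
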